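\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The free L\'evy measure of the normal distribution:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasebe and Ueda \cite{HU23} showed that the free L\'evy measure of the normal distribution has density $h(|x|)/(\pi x^2)$, where $h$ is real analytic with negative derivative, and they found the asymptotics of $h$ at zero and at infinity. This paper derives these results from a first order differential equation by elementary estimates. The free infinite divisibility of the normal distribution is proved along the way, and the error term at zero is improved to $o(x)$.
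\end{abstract}

\section{Introduction}

\subsection{Background}

Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS11} discovered that the normal distribution $N(0,1)$ is infinitely divisible with respect to the free additive convolution $\boxplus$. It therefore has a free L\'evy measure, which is the subject of this paper. We begin with the definitions and with the general facts that will be used.

Write $\C^+$ and $\C^-$ for the open upper and lower half-planes. The \emph{Cauchy transform} of a probability measure $\mu$ on $\R$ and its reciprocal are
\[
G_\mu(z)=\int_\R\frac{\mu(\dd x)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad z\in\C^+.
\]
For large $M$, the map $F_\mu$ has an analytic right inverse $F_\mu^{-1}$ on the truncated cone $\{w:\im w>M,\ |\re w|<\im w\}$, with values in $\C^+$ and with $F_\mu^{-1}(w)\sim w$ at infinity \cite[Proposition 5.4]{BV93}. The \emph{Voiculescu transform} is $\varphi_\mu(w)=F_\mu^{-1}(w)-w$. One calls $\mu$ \emph{freely infinitely divisible} if it is an $n$-th $\boxplus$-power of a probability measure for every $n\ge1$.

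\begin{theorem}[{\cite[Theorem 5.10]{BV93}}]\label{thm:BV}
Free infinite divisibility of $\mu$ is equivalent to the existence of an analytic map $\C^+\to\C^-\cup\R$ extending $\varphi_\mu$.
\end{theorem}

In this case there are a unique $b\in\R$ and a unique finite measure $\tau$ on $\R$ such that the extension is
\[
\varphi_\mu(w)=b+\int_\R\frac{1+xw}{w-x}\,\tau(\dd x),\qquad w\in\C^+.
\]
The \emph{free L\'evy measure} of $\mu$ is the measure $\nu_\mu(\dd x)=x^{-2}(1+x^2)\,\tau(\dd x)$ on $\R\setminus\{0\}$. If $\varphi_\mu$ extends continuously to the set
\[
P:=(\C^+\cup\R)\setminus\{0\},
\]
then Stieltjes inversion (see e.g.\ \cite[Appendix F]{Sch12}) gives
\begin{equation}\label{eq:inversion}
\nu_\mu(\dd x)=-\frac{\im\varphi_\mu(x)}{\pi x^2}\,\dd x,\qquad x\ne0.
\end{equation}

In \cite{BBLS11} the normal distribution is treated as a limit of Askey--Wimp--Kerov distributions. Later proofs of its free infinite divisibility approximate it by ultraspherical distributions \cite{AB13} or by Student distributions \cite{Has14}. Hasebe, Sakuma and Thorbj{\o}rnsen \cite{HST19} proved that $N(0,1)$ is freely selfdecomposable, which means here that its free L\'evy measure has a density $k(|x|)/|x|$ with $k$ nonincreasing. Hasebe and Ueda \cite{HU23} then obtained a much finer description. Our purpose is to give a short proof of that description, without using any of these earlier results on $N(0,1)$.

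\subsection{Main results and outline of the proofs}

The two theorems below are due to Hasebe and Ueda \cite{HU23}. The only difference is that their error term in (h$_0$) is $O(x^\eta)$ for every $0<\eta<1$, which follows from ours.

\begin{theorem}[Analyticity and monotonicity]\label{thm:density}
The distribution $N(0,1)$ is freely infinitely divisible, and there is a real analytic function $h\colon(0,\infty)\to(0,\infty)$, with $h'<0$ everywhere, such that
\[
\nu_{N(0,1)}(\dd x)=\frac{h(|x|)}{\pi x^2}\,\dd x,\qquad x\neq0.
\]
\end{theorem}

\begin{theorem}[Asymptotics of $h$]\label{thm:asymptotics}
Put $L(x)=\log\frac1{\sqrt{2\pi}\,x}$. Then
\begin{enumerate}[leftmargin=1.3cm]
\item[(h$_\infty$)] $\displaystyle h(x)=\frac1e\sqrt{\frac\pi2}\,x^2e^{-x^2/2}\bigl(1+O(x^{-2})\bigr)$ \quad as $x\to\infty$;
\item[(h$_0$)] $\displaystyle h(x)=\sqrt{L(x)+\sqrt{L(x)^2+\frac{\pi^2}4}}+o(x)$ \quad as $x\to0^+$.
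\end{enumerate}
\end{theorem}

Here is the plan. The function $F=F_{N(0,1)}$ solves the Riccati equation $F'(z)=F(z)(z-F(z))$, see \cite{Ker98,BBLS11}. Its inverse $H$ and the function $\varphi(w)=H(w)-w$ therefore satisfy
\begin{equation}\label{eq:ODE}
H'(w)=1+\varphi'(w)=\frac1{w\varphi(w)}.
\end{equation}
By this equation, $\varphi$ has a moderate derivative wherever it is large, so it cannot blow up away from $w=0$. It cannot reach zero in $P$ either, because $F$ has no fixed point there. Hence $H$ continues analytically to all of $P$, real points included (Proposition \ref{prop:H}), and Theorem \ref{thm:density} follows with $h=-\im H$.

For (h$_\infty$) we integrate \eqref{eq:ODE} down to the real axis from the point $F(t)$, with $t$ real and large. At that point the value $H(F(t))=t$ is known exactly, and the path is exponentially short. For (h$_0$) we rewrite \eqref{eq:ODE} as $(\frac12H^2-\log w)'=1/\varphi$ and observe that the right hand side tends to zero at the origin.

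Several ingredients come from earlier work. Inverting $F$ along curves, using that it has no critical values in $\C^+$, is the idea of \cite{BBLS11}. It was turned into a general criterion in \cite[Section 2.2]{Has14}, where a ``barrier'' condition on the boundary of an auxiliary domain keeps the curves from escaping. Equation \eqref{eq:ODE} on $(0,\infty)$ and the deduction of $h'<0$ from it are taken from \cite{HU23}. So is the idea of a first order approximation across an exponentially thin gap, which is applied there to $\im F$.

The simplification comes from using \eqref{eq:ODE} also to construct $H$, in place of a barrier, and to prove both asymptotic formulas. In \cite{HU23} the curve $H((0,\infty))$ is located inside an auxiliary domain by a winding number argument, and $F$ is inverted by means of the Noshiro--Warschawski, Darboux and Carath\'eodory theorems. The asymptotics then require expansions of $F$ and $F^{-1}$ in sectors reaching into $\C^-$, and estimates on the shape of the curve. None of these steps occurs below. The only asymptotic facts about the Cauchy transform that we need concern the real and imaginary axes.

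\section{The Cauchy transform and the inverse of its reciprocal}

In this section we collect the properties of $F$ that we need, and then construct $H$.

\subsection{The Cauchy transform as an entire function}

Let $\gamma=N(0,1)$ and $G=G_\gamma$. For $z\in\C^+$, integrating the identity $(z-x)^{-1}=-i\int_0^\infty e^{i(z-x)s}\,\dd s$ against $\gamma(\dd x)$ gives the classical formula
\begin{equation}\label{eq:G}
G(z)=-i\int_0^\infty e^{izs-s^2/2}\,\dd s.
\end{equation}
We use it to extend $G$ to an entire function, and $F=1/G$ to a meromorphic function on $\C$. From \eqref{eq:G} we read off that $G(-\bar z)=-\overline{G(z)}$ and
\begin{equation}\label{eq:imG}
\im G(t)=-\sqrt{\frac\pi2}\,e^{-t^2/2},\qquad t\in\R.
\end{equation}
Differentiating \eqref{eq:G} and integrating by parts, we find $G'(z)=1-zG(z)$, that is,
\begin{equation}\label{eq:Riccati}
F'(z)=F(z)(z-F(z)).
\end{equation}

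\begin{lemma}\label{lem:F}
The function $F$ maps $\C^+\cup\R$ into $\C^+$. Moreover, if $z\in\C$ and $F(z)\in P$, then $\im z<\im F(z)$ and $F'(z)\ne0$.
\end{lemma}

\begin{proof}
For $z\in\C^+$ the Cauchy--Schwarz inequality, which is strict because $\gamma$ is not a point mass, gives
\[
|G(z)|^2<\int_\R\frac{\gamma(\dd x)}{|z-x|^2}=-\frac{\im G(z)}{\im z}.
\]
Together with \eqref{eq:imG}, this shows that $G(z)\neq0$ and $\im F(z)=-\im G(z)/|G(z)|^2>\im z$ for all $z\in\C^+\cup\R$. If $z\in\C^-$ and $F(z)\in P$, then $\im z<0\le\im F(z)$. Thus neither factor on the right of \eqref{eq:Riccati} vanishes when $F(z)\in P$.
\end{proof}

\subsection{Continuation of the inverse function}

\begin{proposition}\label{prop:H}
There is an analytic function $H$ on an open set containing $P$ with the following properties, where $\varphi(w):=H(w)-w$.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=1cm]
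\item\label{item:right} For $w\in P$ we have $F(H(w))=w$ and $\im\varphi(w)<0$, and \eqref{eq:ODE} holds.
\item\label{item:left} For $z\in\C^+\cup\R$ we have $H(F(z))=z$.
\item\label{item:sym} For $w\in P$ we have $H(-\bar w)=-\overline{H(w)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_0=F(0)=i\sqrt{2/\pi}$. By Lemma \ref{lem:F}, $F$ has a local inverse $H$ near $w_0$ with $H(w_0)=0$. Let $S$ be its Mittag-Leffler star, i.e.\ the set of all $w$ such that $H$ continues analytically along the segment $[w_0,w]$. Each such continuation is defined on a convex open neighborhood of its segment. Any two agree on the intersection of these neighborhoods, which is convex and contains $w_0$. So $S$ is open and star-shaped, and $H$ is a single-valued analytic function on $S$. By the identity theorem, $wG(H(w))=1$, that is, $F(H(w))=w$, throughout $S$. Differentiating and using \eqref{eq:Riccati}, we get $w\varphi(w)H'(w)=1$, which is \eqref{eq:ODE}.

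We claim that $P\subset S$. Suppose not. As $P$ is star-shaped with respect to $w_0$, there is then a point $w_*\in P\setminus S$ with $[w_0,w_*)\subset S$. Let $\delta>0$ be the distance from $0$ to $[w_0,w_*]$. By \eqref{eq:ODE}, we have $|\varphi'|\le1+\delta^{-1}$ at every point of $[w_0,w_*)$ where $|\varphi|\ge1$. Since $|\varphi(w_0)|<1$, integration from the last point of $[w_0,w]$ where $|\varphi|\le1$ yields
\[
|\varphi(w)|\le1+(1+\delta^{-1})|w_*-w_0|,\qquad w\in[w_0,w_*).
\]
Hence there are points $w_n\to w_*$ of $[w_0,w_*)$ such that $H(w_n)$ converges to some $z_*\in\C$, and $F(z_*)=w_*$ by continuity. By Lemma \ref{lem:F}, $F$ maps an open neighborhood $V$ of $z_*$ biholomorphically onto a disc centered at $w_*$. Fix $n$ with $H(w_n)\in V$. Then the disc contains $[w_n,w_*]$, and $H=(F|_V)^{-1}$ near $w_n$. Thus $(F|_V)^{-1}$ continues $H$ along $[w_n,w_*]$, contradicting $w_*\notin S$.

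The claim is proved, and Lemma \ref{lem:F} with $z=H(w)$ completes the proof of \ref{item:right}. The identity in \ref{item:left} holds near $z=0$. The identity in \ref{item:sym} holds near $w=w_0$, by the symmetry of $G$ and the uniqueness of the local inverse. Both extend to $\C^+$ by the identity theorem, and to the real points by continuity.
\end{proof}

\section{Proofs of the main results}

Throughout this section, $H$ and $\varphi$ are the functions of Proposition \ref{prop:H}, and
\[
h(x):=-\im H(x)=-\im\varphi(x),\qquad x>0.
\]

\begin{proof}[Proof of Theorem \ref{thm:density}]
By Proposition \ref{prop:H} \ref{item:left}, $\varphi$ extends the Voiculescu transform of $N(0,1)$. Since $\im\varphi<0$ on $P$, Theorem \ref{thm:BV} gives the free infinite divisibility, and $h$ is positive. It is real analytic because $H$ is analytic in a neighborhood of $(0,\infty)$. The formula for the free L\'evy measure follows from \eqref{eq:inversion} and Proposition \ref{prop:H} \ref{item:sym}. Finally, the imaginary part of \eqref{eq:ODE} gives
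\[
h'(x)=-\frac{h(x)}{x|\varphi(x)|^2}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotics} {\rm(h$_\infty$)}]
Let $t\to+\infty$ along the real axis. All derivatives of $e^{-s^2/2}$ are integrable, so five integrations by parts in \eqref{eq:G} give $G(t)=t^{-1}+t^{-3}+O(t^{-5})$. Therefore
\begin{equation}\label{eq:Ft}
F(t)=t-t^{-1}+O(t^{-3}).
\end{equation}
Write $F(t)=x+iy$ with $x,y$ real. Then $x\sim t$ and $t^2=x^2+2+O(x^{-2})$, and by \eqref{eq:imG},
\begin{equation}\label{eq:y}
y=\sqrt{\frac\pi2}\,|F(t)|^2e^{-t^2/2}=\frac1e\sqrt{\frac\pi2}\,x^2e^{-x^2/2}\bigl(1+O(x^{-2})\bigr).
\end{equation}
As $x$ depends continuously on $t$, it takes every sufficiently large value. It therefore suffices to show that $h(x)=y\,(1+O(t^{-2}))$.

Let $I$ be the vertical segment from $x+iy$ down to $x$. At its top, $H(x+iy)=t$ by Proposition \ref{prop:H} \ref{item:left}, and so
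\[
\varphi(x+iy)=t-F(t)=t^{-1}+O(t^{-3}).
\]
For large $t$ we have $|w|\ge t/2$ on $I$. Hence \eqref{eq:ODE} gives $|\varphi'|\le5$ at the points of $I$ where $|\varphi|\ge1/(2t)$. As we move down $I$, the value of $\varphi$ thus changes by at most $5y$ as long as $|\varphi|\ge1/(2t)$. Since $5y=o(t^{-3})$ by \eqref{eq:y}, the level $|\varphi|=1/(2t)$ is never reached when $t$ is large. Consequently, uniformly for $w\in I$,
\[
\varphi(w)=t^{-1}+O(t^{-3}),\qquad w=t+O(t^{-1}),\qquad H'(w)=\frac1{w\varphi(w)}=1+O(t^{-2}).
\]
Because $H(x+iy)$ is real, we conclude that
\[
h(x)=\im\bigl[H(x+iy)-H(x)\bigr]=\int_0^y\re H'(x+is)\,\dd s=y\,\bigl(1+O(t^{-2})\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The bound $|\varphi'|\le5$ on $I$ actually shows that $w\varphi(w)=F'(t)+O(ty)$ there, so that
\[
h(\re F(t))=\im F(t)\cdot\left(\re\frac1{F'(t)}+O\bigl(t^3e^{-t^2/2}\bigr)\right).
\]
Further terms in (h$_\infty$) thus require only further integrations by parts in \eqref{eq:G}. For instance, $F(t)=t-t^{-1}-2t^{-3}+O(t^{-5})$ gives $t^2=x^2+2+3x^{-2}+O(x^{-4})$ and, by \eqref{eq:Riccati}, $F'(t)=1+x^{-2}+O(x^{-4})$. The last factor in (h$_\infty$) is then $1-\frac52x^{-2}+O(x^{-4})$, in agreement with \cite{HU23}.
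\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:asymptotics} {\rm(h$_0$)}]
The entire function $G$ is bounded on bounded sets, and $G(H(w))=1/w$. Hence
\begin{equation}\label{eq:blowup}
|H(w)|\to\infty\quad\text{and}\quad|\varphi(w)|\to\infty\qquad\text{as } w\to0,\ w\in P.
\end{equation}
Using the principal branch of the logarithm, set
\[
E(w):=\frac12H(w)^2-\log\bigl(-i\sqrt{2\pi}\,w\bigr),\qquad w\in P.
\]
By \eqref{eq:ODE},
\begin{equation}\label{eq:E}
E'(w)=\frac{H(w)}{w\varphi(w)}-\frac1w=\frac1{\varphi(w)}.
\end{equation}

We find the constant of integration on the imaginary axis. For $y>0$, Proposition \ref{prop:H} \ref{item:sym} and \ref{item:right} show that $H(iy)=-iv$ with $v$ real and $v>-y$. By \eqref{eq:blowup}, $v\to+\infty$ as $y\to0^+$. In view of \eqref{eq:G}, the identity $G(-iv)=1/(iy)$ reads
\[
\frac1y=\int_0^\infty e^{vs-s^2/2}\,\dd s=e^{v^2/2}\int_{-v}^\infty e^{-s^2/2}\,\dd s.
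\]
Therefore
\[
E(iy)=-\frac{v^2}2-\log\bigl(\sqrt{2\pi}\,y\bigr)=\log\left(\frac1{\sqrt{2\pi}}\int_{-v}^\infty e^{-s^2/2}\,\dd s\right)\to0\qquad\text{as } y\to0^+.
\]

Now let $x>0$, integrate \eqref{eq:E} along the segment from $iy$ to $x$, and let $y\to0^+$. With \eqref{eq:blowup} this gives
\[
|E(x)|\le x\sup_{w\in P,\ |w|\le x}\frac1{|\varphi(w)|}=o(x)\qquad\text{as } x\to0^+.
\]
In other words, $\frac12H(x)^2=-L(x)-\frac{\pi}2i+o(x)$. Every complex number $\zeta$ satisfies $(\im\zeta)^2=|\zeta^2/2|-\re(\zeta^2/2)$, so
\[
h(x)^2=L(x)+\sqrt{L(x)^2+\frac{\pi^2}4}+o(x).
\]
Since $h(x)>0$ and $L(x)\to\infty$, the error remains $o(x)$ after taking square roots.
\end{proof}

\end{document}
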